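# Exact learning exponents of a simple perceptron trained on-line by a non-monotonic teacher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a simple perceptron can approach its smallest possible generalization error when the teacher has an unknown non-monotonic transfer function. With $\alpha$ examples per weight and at most $m$ turning points, the optimal worst-case excess error of on-line learning is of order $\alpha^{-3/4}$ for $m\le2$ and $\alpha^{-1/2-1/(4m)}$ for $m\ge3$. For arbitrary transfer functions it is proportional to $(\alpha\ln\alpha)^{-1/2}$, and we obtain the prefactor. One rule, containing no parameter of the teacher, attains all these laws. The optimal off-line exponent is $3/4$ in every case.

## 1. Introduction

A student network seldom has the architecture of its teacher. Its generalization error then has a positive lower bound, and one asks how many examples are needed to approach that bound without knowing the teacher.

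Inoue, Nishimori and Kabashima [1] studied this question for a simple perceptron trained on-line by a reversed-wedge teacher of width $a$. For $a>a_{c2}=0.80$, their rules for random examples approach the bound as $\alpha^{-1/2}$. For $a<a_{c2}$ they need either queries or the value of $a$. Optimized AdaTron learning also gives $\alpha^{-1/2}$ [2]. A replica calculation for off-line error minimization gives $\alpha^{-1}$ and $\alpha^{-2/3}$ in the two ranges [3]. The optimal weight function of Kinouchi and Caticha [4] was computed for the wedge in [5]. It gives $\alpha^{-1}$, but it contains $a$.

Later work on general transfer functions has mostly concerned recovery of the teacher vector. It includes Bayes-optimal curves for a known teacher [6], the dependence on dimension [7, 8], and estimation with an unknown transfer function [9, 10, 11]. The angular accuracy $\alpha^{-1/2}$ available for an unknown function [9] again gives the bound $\alpha^{-1/2}$ on the excess error.

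Here we find the optimal laws. We consider all teachers, noisy or not, whose Hebbian signal is at least a fixed number $\mu$ and whose transfer function has at most $m$ turning points. The reversed wedge has $m=2$. Let $\mathcal E_{\rm on}$ and $\mathcal E_{\rm off}$ be the smallest worst-case excess errors of on-line and of unrestricted learning. We prove that, as $\alpha\to\infty$,

$$
\mathcal E_{\rm on}\asymp\begin{cases}\alpha^{-3/4}& m=0,1,2,\\ \alpha^{-1/2-1/(4m)}&3\le m<\infty,\end{cases}\tag{1.1}
$$

$$
\mathcal E_{\rm on}\simeq\frac12\sqrt{\frac{\pi}{I_\mu\,\alpha\ln\alpha}}\qquad (m=\infty),\tag{1.2}
$$

$$
\mathcal E_{\rm off}\asymp\alpha^{-3/4}\qquad(0\le m\le\infty).\tag{1.3}
$$

Here $\asymp$ denotes upper and lower bounds with constant factors, $\simeq$ means that the ratio tends to one, and $I_\mu$ is defined in (6.1). Thus the $\alpha^{-1/2}$ law can be beaten uniformly over all these teachers. In familiar models, optimized on-line learning loses at most a constant factor against off-line learning [4, 12]. Here this holds exactly when $m\le2$.

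Section 2 defines the model and recalls the Kinouchi–Caticha curve. Section 3 proves that no on-line rule beats this curve. Section 4 attains it without knowledge of the teacher and treats the reversed wedge. Sections 5, 6 and 7 contain the main work, the proofs of (1.1), (1.2) and (1.3). Section 8 summarizes the results.

## 2. Model and general properties of the generalization error

### 2.1. Teacher and student

The teacher vector $\mathbf J^0$ is uniform on the unit sphere of $\mathbb R^N$, and the inputs $\mathbf x$ are independent standard Gaussian vectors. Given $v=\mathbf J^0\cdot\mathbf x$, the label $y=\pm1$ has mean $T(v)$, where $T:\mathbb R\to[-1,1]$ is measurable. The student outputs $\operatorname{sign}u$ with $u=\mathbf J\cdot\mathbf x/|\mathbf J|$. There are $\alpha N$ examples, and $N\to\infty$ is always taken first.

Angular brackets denote averages. We write $\phi_\sigma$ for the centred normal density of variance $\sigma^2$, and set

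$$\phi=\phi_1,\qquad H(x)=\int_x^\infty\phi,\qquad T^\sigma=T*\phi_\sigma .$$

The probability that $\operatorname{sign}u\ne y$ depends only on the overlap $R=\mathbf J^0\cdot\mathbf J/|\mathbf J|$:

$$
\epsilon_g=E(R)=\frac12-\frac12\int T(v)\Big[1-2H\Big(\frac{Rv}{\sqrt{1-R^2}}\Big)\Big]\phi(v)\,dv .\tag{2.1}
$$

Differentiation gives

$$
E'(R)=-\frac{(T^\sigma)'(0)}{\sqrt{2\pi}},\qquad\sigma=\sqrt{1-R^2}.\tag{2.2}
$$

Turning $\mathbf J$ through an angle $\theta$ changes $\epsilon_g$ by at most $\theta/\pi$. The theoretical lower bound is $\epsilon_{\rm opt}=\min_RE(R)$.

Fix $0<\mu<\sqrt{2/\pi}$, and let $\mathcal T_\infty$ be the set of all $T$ with $|\langle vT(v)\rangle|\ge\mu$. The subset $\mathcal T_m$ consists of those with at most $m$ turning points. Precisely, $T$ has bounded variation and $P\,dT\ge0$ for some nonzero polynomial $P$ of degree at most $m$ with real roots. The total variation is then at most $2(2m+1)$. Positive constants $c,C$ depend only on $\mu$ and $m$.

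In the Hermite expansion, $1-2E(R)$ is an odd power series. It differs from its linear term $\sqrt{2/\pi}\,\langle vT\rangle R$ by at most $|R|^3$. Taking $|R|=\sqrt\mu/2$ gives

$$
1-2\epsilon_{\rm opt}\ge c_0\equiv\mu^{3/2}/4 .\tag{2.3}
$$

### 2.2. On-line rules

An *on-line rule* stores $K=o(N)$ vectors, initially zero. One of them is $\mathbf J$. When an example arrives, the rule computes all scalar products among the stored vectors and $\mathbf x$. It then replaces the stored vectors by $K$ linear combinations of these $K+1$ vectors. The coefficients may be arbitrary measurable functions of all labels and scalar products seen so far.

Random vectors can be obtained from spare inputs whose labels are ignored. Perceptron, Hebbian and AdaTron learning from a random start are therefore included, with any learning rate, weight decay, momentum or averaging. We define

$$
\mathcal E_{\rm on}(\alpha)=\inf_{\text{rules}}\ \sup_{T\in\mathcal T_m}\ \limsup_{N\to\infty}\ \langle\epsilon_g-\epsilon_{\rm opt}\rangle .\tag{2.4}
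$$

For $\mathcal E_{\rm off}$, the infimum runs over all procedures that compute $\mathbf J$ from the $\alpha N$ examples.

### 2.3. The reference curve

For $s\ge0$ put $\sigma^2=1/(1+s)$. Write $v=h+\sigma z$, where $h$ and $z$ are independent centred Gaussians of variances $1-\sigma^2$ and $1$. Define

$$
I(s)=\frac{\big\langle\,\langle z\,|\,y,h\rangle^2\big\rangle}{\sigma^2}=\Big\langle\frac{(T^\sigma)'(h)^2}{1-T^\sigma(h)^2}\Big\rangle .\tag{2.5}
$$

The last integrand is at most $\sigma^{-2}$, so $I$ is continuous. It is non-decreasing by Jensen's inequality, because $(p,r)\mapsto p^2/(1-r^2)$ is convex. Also $\mu^2\le I(s)\le1+s$.

The optimized order-parameter equation of [4, 5] can be written as

$$
\frac{ds}{d\alpha}=I(s),\qquad s(0)=0,\qquad R(\alpha)^2=\frac{s(\alpha)}{1+s(\alpha)} .\tag{2.6}
$$

Since $E$ need not be monotonic, the associated excess error is

$$
\varepsilon_T(\alpha)=\min_{|R|\le R(\alpha)}E(R)-\epsilon_{\rm opt}.\tag{2.7}
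$$

The next two sections show that

$$
\mathcal E_{\rm on}(\alpha)=\sup_{T\in\mathcal T_m}\varepsilon_T(\alpha).\tag{2.8}
$$

## 3. Limit on the dynamics of on-line learning

We show that every on-line rule, even one designed for the given $T$, has $R^2\le R(\alpha)^2+o(1)$ in probability. This is the variational bound of [4], proved without assuming that order-parameter equations hold.

### 3.1. Gain from a group of examples

Divide the examples into groups of size $\ell$, with $K\ll\ell\ll N$. Condition on $\mathbf J^0$ and on everything before one group. Let $V$ be the span of the stored vectors and put $n=N-\dim V$. Let $q=1-\sigma^2<1$ be the squared length of the projection of $\mathbf J^0$ on $V$.

The fields in the group are $v_i=h_i+\sigma z_i$, where $h_i$ is the contribution of $V$. Let $\mathcal D$ denote the labels together with the $V$-components of the inputs. Given $\mathcal D$, the $z_i$ are independent. Their conditional means $\bar z_i$ satisfy $\langle\bar z_i^2\rangle=\sigma^2I(s)$, with $s=q/(1-q)$.

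The components of the inputs orthogonal to $V$ form an $\ell\times n$ Gaussian matrix. Write it as $G^{1/2}O$, where $G$ is its Gram matrix and $O$ is a uniform orthonormal frame independent of $G$. Then

$$z=(G/n)^{1/2}\tilde z ,$$

where $\tilde z$ is independent of $G$ and consists of $\ell$ coordinates of a uniform point on the sphere of radius $\sqrt n$.

All coefficients used during the group are functions of $(\mathcal D,G)$, and only $K$ combinations survive it. Hence there is a projector $\Pi=\Pi(\mathcal D,G)$ of rank at most $K$ such that the new value of $q$ is at most $q+D$, where

$$
D=\sigma^2|\Pi\tilde z|^2/n .\tag{3.1}
$$

We may replace $\tilde z$ by $z$ when estimating $\langle D\rangle$, since $\langle|z-\tilde z|^2\rangle\le\langle\operatorname{tr}(G/n-\mathbf 1)^2\rangle=\ell(\ell+1)/n$.

The matrix $G$ reveals little about $z$. It is independent of $\mathcal D$ given $z$, so the mutual information satisfies

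$$
{\rm MI}(z;G|\mathcal D)\le{\rm MI}(z;G)={\rm KL}(\tilde z\,\|\,z)-\tfrac12\langle\ln\det(G/n)\rangle=O(\ell^2/n).\tag{3.2}
$$

For the first term, the density of $\tilde z$ is at most $(2\pi)^{-\ell/2}(1-|\tilde z|^2/n)^{(n-\ell-2)/2}$, so the relative entropy is at most $\ell(\ell+2)/(2n)$. For the second, $\det G$ is a product of independent $\chi^2_k$ variables with $n-\ell<k\le n$, and $\langle\ln\chi_k^2\rangle\ge\ln(k-2)$.

Let $e_i$ be $z_i\mathbf 1_{|z_i|\le L}$ minus its mean given $\mathcal D$. For a fixed projector of rank at most $K$, Hoeffding's lemma and a Gaussian linearization of the square give

$$\big\langle e^{|\Pi e|^2/4L^2}\,\big|\,\mathcal D\big\rangle\le2^{K/2}.$$

The Donsker–Varadhan inequality and (3.2) then give, for the actual projector,

$$\langle|\Pi e|^2\rangle\le4L^2\,[K+O(\ell^2/n)]=o(\ell).$$

The remainder $z-\bar z-e$ has mean square at most $\ell\langle z_1^2\mathbf 1_{|z_1|>L}\rangle$. We use $|\Pi\bar z|\le|\bar z|$ and let $L\to\infty$ after $N\to\infty$. Uniformly in the past,

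$$
\langle D\rangle\le\frac\ell N\big[(1-q)^2I(s)+o(1)\big],\qquad\langle D^2\rangle=O(\ell^2/N^2).\tag{3.3}
$$

### 3.2. Integration of the gain

Fix $q_1$ with $R(\alpha)^2<q_1<1$. Put $\Lambda(q)=\int_0^{q/(1-q)}ds/I(s)$ for $q\le q_1$, and continue it linearly with the same slope. Then $\Lambda(q_1)>\alpha$, and $\Lambda'(q)=1/[(1-q)^2I(s)]$ below $q_1$.

Until $q$ reaches $q_1$, each group raises $\Lambda$ by at most $\Lambda(q+D)-\Lambda(q)$. By (3.3), this non-negative quantity has conditional mean at most $(1+o(1))\ell/N$ and second moment $O(\ell^2/N^2)$. By Chebyshev's inequality, its sum over $\lceil\alpha N/\ell\rceil$ groups is at most $\alpha+o(1)$ in probability. So the probability of reaching $q_1$ tends to zero. Since $R^2\le q$, the claim follows.

## 4. Optimal learning with an unknown transfer function

### 4.1. The learning rule

Choose an integer $d$ and put $\delta=1/d$. The student keeps an auxiliary vector $\mathbf Y$, whose initial components are independent centred Gaussians of variance $1/N$. In this section $u=\mathbf Y\cdot\mathbf x$. Let $f(y,u)$ be the column of the $2d+2$ functions $u^k$ and $yu^k$, $0\le k\le d$.

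Learning proceeds in periods of $\delta N$ examples. A period starts with $\Gamma=\delta^2\mathbf 1$ and with an $N\times(2d+2)$ matrix $M$ of independent centred Gaussians of variance $\delta^2/N$. Each example produces the update

$$
M\leftarrow M+\frac1N\big(\mathbf x f^{\mathsf T}-\mathbf Y\,\partial_uf^{\mathsf T}\big),\qquad\Gamma\leftarrow\Gamma+\frac1Nff^{\mathsf T}.\tag{4.1}
$$

The subtracted term is an Onsager correction, as in message passing [13]. At the end of the period the student takes two steps.

1. Form $X=(\mathbf Y,\ M\Gamma^{-1/2})$. Replace $\mathbf Y$ by $X\gamma$, where $\gamma$ is a top unit eigenvector of $X^{\mathsf T}X$.
2. Draw a random unit vector $\mathbf n\perp\mathbf Y$. Among the vectors $\cos(k\pi/d)\,\mathbf Y/|\mathbf Y|+\sin(k\pi/d)\,\mathbf n$, $0\le k\le d$, take as $\mathbf J$ the one with fewest errors on the next $\lceil\sqrt N\rceil$ examples.

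This is an on-line rule with $O(d)$ vectors. It uses neither $T$, $m$ nor $\mu$.

### 4.2. Evolution of the order parameters

Write $\mathbf Y=b\mathbf J^0+\mathbf Z$ with $\mathbf Z\perp\mathbf J^0$. Suppose that $b$ is bounded and $|\mathbf Z|=1+o(1)$, as is true initially with $b=o(1)$. Put $\zeta=\mathbf Z\cdot\mathbf x$ and $\xi=v-b\zeta$, so that $u=bv+\zeta$.

Gaussian integration by parts gives $\langle\zeta f\rangle=|\mathbf Z|^2\langle\partial_uf\rangle$. By the law of large numbers, at the end of the period,

$$
M^{\mathsf T}\mathbf J^0=\delta\langle\xi f\rangle+o(1),\quad M^{\mathsf T}\mathbf Z=o(1),\quad\Gamma=\delta\big(\langle ff^{\mathsf T}\rangle+\delta\mathbf 1\big)+o(1).\tag{4.2}
$$

Given all the values $(y,v,\zeta)$, the part of $M$ orthogonal to $\mathbf J^0$ and $\mathbf Z$ has $N-2$ independent Gaussian rows of covariance $\Gamma/N$. Therefore $X=\mathbf J^0\beta^{\mathsf T}+X_\perp$, where $X_\perp^{\mathsf T}\mathbf J^0=0$ and $X_\perp^{\mathsf T}X_\perp=\mathbf 1+o(1)$. Moreover $|\beta|^2=b^2+\delta I_d(b^2)+o(1)$, with

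$$
I_d(b^2)=\max_{p\in\mathbb R^{2d+2}}\big\{2\langle\xi\,p\cdot f\rangle-\langle(p\cdot f)^2\rangle-\delta|p|^2\big\}\tag{4.3}
$$

evaluated at $|\mathbf Z|=1$.

For unit vectors $\gamma$ we have $|X\gamma|^2=(\beta\cdot\gamma)^2+1+o(1)$. The top eigenvector thus gives a new $\mathbf Y$ with $b^2=|\beta|^2+o(1)$ and $|\mathbf Z|=1+o(1)$. By induction, after $j$ periods $b^2$ converges in probability to $s_j$, where

$$
s_{j+1}=s_j+\delta I_d(s_j),\qquad s_0=0.\tag{4.4}
$$

For fixed $d$ and $j$ this convergence is uniform in $T$. Indeed, all the moments used are bounded independently of $T$, and $\Gamma\ge\delta^2\mathbf 1$.

Polynomials are dense in $L^2$ of a measure with Gaussian tails. Hence $I_d(s)$ increases to $\langle\langle\xi|y,u\rangle^2\rangle$ as $d\to\infty$. This limit is $I(s)$, because $h=bu/(1+s)$ and $\xi=z/\sigma$ in the notation of (2.5). By Dini's theorem the convergence is uniform on bounded intervals.

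Since $1+s_j\le e^{j\delta}$, each step of (4.4) up to time $\alpha$ increases $\int_0^sds'/I(s')$ by $\delta(1+o(1))$. Thus (4.4) converges to (2.6).

The candidates in step 2 have overlaps $\pm\cos(k\pi/d)\sqrt{s_j/(1+s_j)}+o(1)$. These fill $[-R(\alpha),R(\alpha)]$ as $d\to\infty$, and their errors are estimated to within $o(1)$.

By the uniformity in $T$, we can choose one sufficiently slow sequence $d=d_N\to\infty$ for all teachers. The resulting rule satisfies

$$
\epsilon_g-\epsilon_{\rm opt}\to\varepsilon_T(\alpha)\quad\text{in probability, for every }T\in\mathcal T_\infty\text{ and }\alpha>0.\tag{4.5}
$$

Together with section 3, this proves (2.8).

### 4.3. Learning curve for the reversed wedge

With output noise of rate $\lambda<1/2$, the teacher of [1] is $T(v)=(1-2\lambda)\operatorname{sign}[v(a^2-v^2)]$. Put $\Delta=e^{-a^2/2}$. Then $I(0)=(2/\pi)(1-2\lambda)^2(1-2\Delta)^2$, which is positive for $a\ne a_{c1}=\sqrt{2\ln2}$.

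For $0<a\le a_{c2}$ the error is minimized at $R_*=-\sqrt{1-a^2/(2\ln2)}$ [1]. Since $s(\alpha)\ge I(0)\alpha$,

$$
\varepsilon_T(\alpha)=0\qquad\text{for all }\ \alpha\ge\frac{\pi(2\ln2-a^2)}{2a^2(1-2\lambda)^2(1-2\Delta)^2}.\tag{4.6}
$$

For $a>a_{c2}$ the minimum is at $R=1$, and (2.2) gives $\varepsilon_T\simeq(1-2\lambda)/(\pi\sqrt s)$. Near each jump $v_j\in\{0,\pm a\}$, put $h=v_j+\sigma x$ in (2.5). By Hölder's inequality, $\sigma^2$ times the integrand is at most $C\sqrt{H(|x|)}$ when $v_j$ is the nearest jump. Dominated convergence gives

$$
I(s)\simeq\frac{\kappa_\lambda(1+2\Delta)}{\sqrt{2\pi}}\sqrt s,\qquad\kappa_\lambda=\int\frac{4(1-2\lambda)^2\phi(x)^2\,dx}{1-(1-2\lambda)^2[1-2H(x)]^2}.
$$

Hence, for $a>a_{c2}$ and $a\ne a_{c1}$,

$$
\varepsilon_T(\alpha)\simeq\frac{\sqrt{8/\pi}\,(1-2\lambda)}{\kappa_\lambda(1+2\Delta)}\,\frac1\alpha .\tag{4.7}
$$

At $\lambda=0$ this is $0.883/[(1+2\Delta)\alpha]$, corresponding to the overlap found in [5] with $a$ known. Our rule attains (4.6) and (4.7) without queries and without knowing $a$ or $\lambda$.

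## 5. Teachers with finitely many turning points

### 5.1. Excess error and speed of learning

The upper bounds rest on one observation: a large excess error forces $I(s)$ to be large, and so it cannot persist. The two estimates of this subsection hold for every $T\in\mathcal T_\infty$.

Suppose $\varepsilon\equiv\varepsilon_T(\alpha)>0$. After reflecting $T$ if necessary, $E$ has a minimizer $R_*>R(\alpha)$. For $2\le s\le s(\alpha)$ define

$$
t=s^{-1/2},\qquad F(x)=T(tx),\qquad g=F*\phi',\qquad\eta^2=tI(s)\ge\mu^2t .\tag{5.1}
$$

The smoothing width in $I(s-1)$ is $t$, so $I(s)\ge I(s-1)\ge(c/t)\int_{|x|\le1/t}g^2$. Since $|g|\le1$, it follows that $\int g^2/(1+x^2)\le C\eta^2$. By the Cauchy–Schwarz inequality, for every test function $\chi$,

$$
\Big|\int\chi g\Big|\le C\eta\,\|\chi\|_*,\qquad\|\chi\|_*^2=\int(1+x^2)\chi^2 .\tag{5.2}
$$

If $F$ has bounded variation, then $\int\chi g=\int(\chi*\phi)\,dF$.

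Define $\tau\in[0,1)$ by $\sqrt{1-R_*^2}/R_*=\tau t$. In (2.1), compare $R_*$ with the attainable overlap $\sqrt{s/(1+s)}$. This gives

$$
\varepsilon\le t\int F(x)\psi(x)\phi(tx)\,dx\le\frac t{\sqrt{2\pi}}\int F\psi+Ct^3,\tag{5.3}
$$

where

$$\psi(x)=H(x)-H(x/\tau)=\tfrac12(\operatorname{sign}*\phi_\tau-\operatorname{sign}*\phi)(x).$$

For $\tau=0$, $\phi_\tau$ is the delta function.

### 5.2. Upper bound on the learning curve

Put $p=1$ for $m\le2$ and $p=m$ for $m\ge3$. We claim that

$$
\int F\psi\le C\eta^{1/p}.\tag{5.4}
$$

The left side is bounded, so we may assume $\eta\le1$. We have $\int F\psi=\int k\,dF$ with $k(x)=\int_x^\infty\psi$. This function satisfies $0\le k\le\phi$, $|k'|\le H(|x|)$ and $k''=\phi-\phi_\tau\le\phi$.

A smooth partition of unity writes $k$ as a sum over integers $j$ of terms $Ce^{-j^2/4}Q$. Each $Q$ is supported in $[j-1,j+1]$ and has $|Q'|\le1$ and $Q''\le1$. It therefore suffices to prove

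$$
\int Q\,dF\le C(1+|j|)^{3/2}\eta^{1/p}.\tag{5.5}
$$

*Interpolation at the turning points.* Shift $j$ to the origin. Call a turning point $x_i$ of $F$ near if $|x_i|\le3$, and far otherwise. Let $r\le m$ be the number of near points, and set

$$
P_0(x)=\prod_{\rm near}(x-x_i),\qquad w(x)=e^{-x^2/4}\prod_{\rm far}(1-x/x_i).
$$

The measure $P_0w\,dF$ has one sign. On $[-2,2]$ we have $w\ge c$, and the derivatives of $w$ are bounded. For $l\le m$, the function $x^lw$ equals $\chi*\phi$, where $\chi$ is a combination of derivatives of $\phi$ with bounded coefficients. Allowing for the shift, (5.2) gives

$$
\Big|\int x^lw\,dF\Big|\le C(1+|j|)\eta,\qquad0\le l\le m.\tag{5.6}
$$

Let $Q_\rho$ be $Q$ convolved with a smooth probability density of half-width $\rho\le1$. Then $|\int(Q-Q_\rho)\,dF|\le C\rho$. Put $U=Q_\rho/w$ on $[-2,2]$ and $U=0$ elsewhere, so that $|U^{(l)}|\le C\max(1,\rho^{1-l})$.

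Let $L$ be the polynomial of degree less than $r$ that interpolates $U$ at the near points, counted with multiplicity. For every $x$ there is an $x'$ with

$$
U(x)=L(x)+P_0(x)\,U^{(r)}(x')/r! .\tag{5.7}
$$

The coefficients of $L$ are at most $C\max(1,\rho^{2-r})$. Integrate (5.7) against $w\,dF$. Since $P_0w\,dF$ has one sign, its total variation is bounded by (5.6). We obtain

$$
\Big|\int Q\,dF\Big|\le C\rho+C(1+|j|)\,\eta\max(1,\rho^{1-r}).\tag{5.8}
$$

For $m\ge3$, the choice $\rho=\eta^{1/m}$ proves (5.5). For $r\le1$, let $\rho\to0$. There remains $m=r=2$, for which we distinguish two shapes.

*Rising, falling, rising: $P_0\,dF\ge0$.* The one-sided bound $Q''\le1$ gives $U''\le C$ uniformly in $\rho$. Then (5.6) and (5.7) give $\int Q_\rho\,dF\le C(1+|j|)\eta$, and we let $\rho\to0$.

*Falling, rising, falling: $P_0\,dF\le0$.* Undo the shift, so that $F$ is non-increasing on each side of $[j-3,j+3]$. The left side of (5.5) is bounded, so it suffices to show $\eta\ge c(1+|j|)^{-3/2}$.

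By (2.1), (2.3) and $R_*>0$, there is a $v_0\ge c_0/2$ with $T(v_0)-T(-v_0)\ge c_0$. Monotonicity then gives

$$F(x)-F(-x)\ge c_0\qquad\text{for }|j|+3<x\le v_0/t .$$

Choose $z_0$ with $2H(z_0)=c_0/8$, and put $x_0=|j|+3+z_0$. If $x_0+z_0\le v_0/t$, then for a standard Gaussian $z$,

$$\int_{-x_0}^{x_0}g=\langle F(x_0+z)-F(-x_0-z)\rangle\ge c_0/2 .$$

Equation (5.2) now gives $\eta\ge cx_0^{-3/2}$. Otherwise $t\ge c/(1+|j|)$, and $\eta^2\ge\mu^2t$ suffices. This completes the proof of (5.4).

*Integration.* Equations (5.1), (5.3) and (5.4) give $\varepsilon\le Ct\eta^{1/p}$. Equivalently,

$$
I(s)\ge c\,\varepsilon^{2p}s^{p+1/2}\qquad(2\le s\le s(\alpha)).
$$

For large $\alpha$ we have $s(\alpha/2)\ge\mu^2\alpha/2\ge2$. Therefore

$$
\frac\alpha2=\int_{s(\alpha/2)}^{s(\alpha)}\frac{ds}{I(s)}\le C\varepsilon^{-2p}\alpha^{1/2-p}.
$$

Thus $\varepsilon\le C\alpha^{-1/2-1/(4p)}$, which is the upper bound in (1.1).

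### 5.3. Teachers that saturate the bound

We take $T=B+W$, where $B$ is a smooth background and $W$ is a feature too fine for the student to resolve. Assume $B(v)\ge B(-v)$ for $v>0$. Suppose that a number $I'$ satisfies $I(I'\alpha)\le I'$, and that $\sigma=(1+I'\alpha)^{-1/2}\le1/2$. Then

$$
\varepsilon_T(\alpha)\ge\tfrac12\langle W(v)\operatorname{sign}v\rangle-\|W^\sigma\|_1 .\tag{5.9}
$$

To see this, note that monotonicity of $I$ gives $s(\alpha)\le I'\alpha$. Every attainable overlap thus has $R^2\le1-\sigma^2$. In the identity

$$E(R)-E(1)=\tfrac12\langle T(v)(\operatorname{sign}v-\operatorname{sign}u)\rangle ,$$

the contribution of $B$ is non-negative. The field $u$ can be generated from the field $h$ of (2.5) and independent noise. Hence $|\langle W(v)\operatorname{sign}u\rangle|\le\langle|W^\sigma(h)|\rangle\le\|W^\sigma\|_1$, which proves (5.9).

Now let $m\ge3$. Choose a smooth non-decreasing $B$ with bounded derivative, constant on $(-\infty,v_1]$ for some $v_1>0$, with $\sup|B|<1$ and $\langle vB\rangle>\mu$. A smoothed step close to $\operatorname{sign}v$ will do. Put $\rho=\sigma^{1+1/(2m)}$ and

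$$
W=\kappa\sum_{i=0}^{m-1}(-1)^{i+1}\binom{m-1}{i}\mathbf 1_{((1-i)\rho,\,(2-i)\rho)},\tag{5.10}
$$

where the constant $\kappa>0$ is small enough that $\sup|B|+\sup|W|<1$.

The $m+1$ jumps of $W$ alternate in sign. The last is upward and is followed by the rise of $B$. Thus $T\in\mathcal T_m$ for small $\sigma$. Since $W$ is an $(m-1)$th difference of an indicator of length $\rho$,

$$
\|(W^\sigma)'\|_2\le C\rho^m\sigma^{-m-1/2}=C,\qquad\|W^\sigma\|_1\le C\rho^m\sigma^{1-m}=o(\rho).
$$

The first estimate bounds $I(\sigma^{-2}-1)$ by a constant $I'$ independent of $\sigma$. We may therefore take $\sigma=(1+I'\alpha)^{-1/2}$. Since $\int W=0$ and $\int_0^\infty W=(m-2)\kappa\rho$, equation (5.9) gives

$$
\varepsilon_T(\alpha)\ge(1-o(1))\frac{(m-2)\kappa\rho}{\sqrt{2\pi}}\ge c\,\alpha^{-1/2-1/(4m)}.\tag{5.11}
$$

The factor $m-2$ shows why the construction needs three turning points. For $m\le2$, the lower bound in (1.1) follows from section 7.2.

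## 6. Teachers with arbitrary transfer functions

The constant in (1.2) is the least Fisher information compatible with the Hebbian signal:

$$
I_\mu=\inf\big\{\langle\Theta'(v)^2\rangle:\ \langle v\sin\Theta(v)\rangle\ge\mu\big\}.\tag{6.1}
$$

The infimum is over absolutely continuous $\Theta$ with $|\Theta|\le\pi/2$. It is finite and at least $\mu^2$. In terms of $B=\sin\Theta$, the functional is $\langle B'^2/(1-B^2)\rangle$, which is convex. So $I_\mu$ is convex, and hence continuous, on $(0,\sqrt{2/\pi})$.

### 6.1. Upper bound on the learning curve

We use the best $L^1$ approximation of the sign function by band-limited functions [14, section 2]. For every $\Omega>0$ there is an odd function $S_\Omega$ with $\|\operatorname{sign}-S_\Omega\|_1=\pi/\Omega$, whose derivative has Fourier transform $2\Phi(\omega/\Omega)$. Here

$$\Phi(x)=\frac{\pi x}2\cot\frac{\pi x}2\quad(|x|\le1),\qquad\Phi(x)=0\quad(|x|>1).$$

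In the notation of section 5.1, put $\psi_0=\frac12(S_\Omega*\phi_\tau-\operatorname{sign}*\phi)$. Then $\|\psi-\psi_0\|_1\le\pi/(2\Omega)$. Moreover $\psi_0=-\chi*\phi'$, where

$$\hat\chi(\omega)=\omega^{-2}\big[\Phi(\omega/\Omega)\,e^{(1-\tau^2)\omega^2/2}-1\big].$$

The singularity at zero is removable and $\Phi$ is Lipschitz. Parseval's identity for $\hat\chi$ and $\hat\chi'$ gives $\|\chi\|_*\le Ce^{\Omega^2/2}$ when $\Omega\ge2$. Since $\int F\psi_0=\int\chi g$ and $|F|\le1$, equations (5.1)–(5.3) yield

$$
\varepsilon\le t\Big[\frac{\sqrt{\pi/8}}\Omega+Ce^{\Omega^2/2}\eta\Big].\tag{6.2}
$$

Next take $\sin\Theta(u)=\pm T^\sigma(Ru)$ in (6.1), with $R^2=1-\sigma^2=s/(1+s)$. This shows $I(s)\ge I_{\mu R}$. Consequently $s(\alpha)\ge(1-o(1))I_\mu\alpha$, uniformly in $T$.

Fix a small $\nu>0$ and take $s=s((1-\nu)\alpha)$. If $I(s)\ge\ln^2\alpha$, then $s(\alpha)\ge\nu\alpha\ln^2\alpha$. In that case $\varepsilon\le1/(\pi\sqrt{s(\alpha)})$ is of smaller order than (1.2).

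Otherwise $\eta\le C\alpha^{-1/4}\ln\alpha$. Choosing $\Omega^2=\frac12(1-\nu)\ln\alpha$ makes the second term of (6.2) negligible, and we find

$$
\varepsilon\le\frac{1+o(1)}{1-\nu}\cdot\frac12\sqrt{\frac\pi{I_\mu\alpha\ln\alpha}} .
$$

Letting $\nu\to0$ proves the upper bound in (1.2).

### 6.2. Teachers that saturate the bound

Replacing $\Theta$ by its odd part $\Theta_{\rm o}$ does not increase $\langle\Theta'^2\rangle$. Also $\sin\Theta(v)-\sin\Theta(-v)\le2|\sin\Theta_{\rm o}(v)|$. We may thus restrict (6.1) to odd functions that are non-negative for $v>0$.

Fix $\nu>0$. By truncation, smoothing and continuity of $I_\mu$, there is a smooth odd $B$ with bounded derivative, vanishing near the origin, such that

$$vB(v)\ge0,\qquad\sup|B|<1,\qquad\langle vB\rangle>\mu,\qquad\Big\langle\frac{B'^2}{1-B^2}\Big\rangle<I'\equiv I_\mu+\nu .$$

With $\sigma=(1+I'\alpha)^{-1/2}$, choose

$$
W(v)=e^{-v^2/2L^2}\operatorname{sign}(\sin\omega v),\qquad L=\sigma\ln\alpha,\qquad\omega^2\sigma^2=(\tfrac12+\nu)\ln\alpha .\tag{6.3}
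$$

Then $T=B+W$ belongs to $\mathcal T_\infty$ for large $\alpha$.

Expand the square wave in its odd harmonics $k\omega$. Convolution of $e^{-v^2/2L^2+ik\omega v}$ with $\phi_\sigma$ gives

$$\frac L{\sqrt{L^2+\sigma^2}}\exp\Big[\frac{-h^2+2ik\omega L^2h-k^2\omega^2\sigma^2L^2}{2(L^2+\sigma^2)}\Big].$$

Summing over $k$, we obtain

$$|W^\sigma(h)|+\sigma|(W^\sigma)'(h)|\le\alpha^{-1/4-\nu/2+o(1)}e^{-h^2/4L^2}.$$

Thus $\sup|W^\sigma|\to0$, $\|(W^\sigma)'\|_2\to0$ and $\|W^\sigma\|_1=o(\alpha^{-3/4})$. In particular $I(I'\alpha)\to\langle B'^2/(1-B^2)\rangle<I'$, so (5.9) applies.

The primitive of the square wave is a triangular wave of mean $\pi/(2\omega)$, and $\omega L\to\infty$. Integration by parts therefore gives

$$
\tfrac12\langle W(v)\operatorname{sign}v\rangle\simeq\frac{\sqrt{\pi/8}}\omega\simeq\frac12\sqrt{\frac\pi{(1+2\nu)(I_\mu+\nu)\,\alpha\ln\alpha}} .
$$

Letting $\nu\to0$ completes the proof of (1.2).

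### 6.3. A single slow teacher

As usual in worst-case results, the teachers above depend on $\alpha$. The exponent $1/2$ also occurs for one fixed teacher:

$$
T(v)=\sum_{k\ge0}2^{-k-2}\sin(\omega_kv),\qquad\omega_0=1,\quad\omega_{k+1}=e^{\omega_k}.\tag{6.4}
$$

It has $|T|\le1/2$ and $\langle vT\rangle>0$. For large $k$ and $\sigma=\omega_{k-1}/\omega_k$, we have $|(T^\sigma)'|\le\omega_{k-1}$. Hence $I(\sigma^{-2}-1)\le2\omega_{k-1}^2$.

At $\alpha_k=(\sigma^{-2}-1)/(2\omega_{k-1}^2)$, it follows that $R(\alpha_k)\le\sqrt{1-\sigma^2}\le1-\omega_k^{-2}$. Every term of (6.4) contributes negatively to (2.2). Integrating the $k$th term over $1-\omega_k^{-2}\le R\le1$ gives

$$
\varepsilon_T(\alpha_k)\ge c\,2^{-k}/\omega_k\ge\alpha_k^{-1/2}(\ln\alpha_k)^{-3}\tag{6.5}
$$

for large $k$. The next section shows that this same teacher is learned off-line with excess error $O(\alpha^{-3/4})$.

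## 7. Comparison with off-line learning

### 7.1. Restricted error minimization

Let $\mathbf e$ be the direction of the Hebbian sum $\sum y\mathbf x$ over the first half of the examples. The tangent of its angle to the nearer of $\pm\mathbf J^0$ converges to $\sqrt{2/\alpha}\,/|\langle vT\rangle|$. With probability tending to one, this angle is less than $\theta=2/(\mu\sqrt\alpha)$.

Let $\mathcal C$ consist of the two caps of radius $\theta$ around $\pm\mathbf e$ and a half circle joining their centres. This set is connected and contains $\pm\mathbf J^0$, so it contains an optimal student. We minimize the number of errors on the second half of the examples over $\mathcal C$. The excess error is at most twice the largest deviation between training error and generalization error on $\mathcal C$.

On the half circle, that deviation vanishes as $N\to\infty$. On a cap, it suffices to control the difference between the errors of $\mathbf J$ and of the centre.

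We use the following maximal inequality, which is [15, corollary 5.1] combined with the covering bound [16, theorem 2.6.7]. Consider a class of functions of VC dimension $O(N)$, bounded by one. Suppose they vanish outside a fixed set of probability at most $p_1$ and have second moments at most $p_2\le p_1$. Then the expected largest deviation of their averages over $\alpha N/2$ examples is at most

$$
C\big(\sqrt{p_2L/\alpha}+L/\alpha\big),\qquad L=\ln(2p_1/p_2).\tag{7.1}
$$

Put $u=\mathbf e\cdot\mathbf x$. Divide the inputs into the shell $|u|\le\theta$, numbered $j=0$, and the shells $2^{j-1}\theta<|u|\le2^j\theta$. Extend the shell $j=\lceil\log_2(1/\theta)\rceil$ to infinity.

Given $u$, a vector in the cap disagrees with the centre with probability at most $H(|u|/2\theta)$. On shell $j$ we may therefore take $p_1=\min(1,2^j\theta)$ and $p_2=\min(p_1,C2^{-j}\theta)$, so that $L\le C(1+j)$. Summing (7.1) over the shells gives

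$$
\mathcal E_{\rm off}\le C\Big(\sqrt{\theta/\alpha}+\frac{\ln^2\alpha}\alpha\Big)\le C\alpha^{-3/4}.\tag{7.2}
$$

### 7.2. Lower bound for every algorithm

Let $\theta>0$ be small, and take $T=B+\sqrt\theta\,\operatorname{sign}$ with $B$ as in section 5.3. This teacher is monotonic. A student at angle $\vartheta$ from $\mathbf J^0$ has excess error at least $\sqrt\theta\,\vartheta/\pi$.

For large $N$, choose $e^{N/10}$ unit vectors $\mathbf n$ orthogonal to a unit vector $\mathbf e$, with mutual distances at least one. Let $\mathbf J^0=\cos\theta\,\mathbf e+\sin\theta\,\mathbf n$, with $\mathbf n$ chosen at random among them. A random rotation of the whole configuration makes $\mathbf J^0$ uniform. We reveal this rotation and $T$ to the student.

Compare the true labels with labels of mean $T(\mathbf e\cdot\mathbf x)$, which do not depend on $\mathbf n$. Since $|T|$ stays away from one, the relative entropy per example is at most

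$$C\big\langle[T(v)-T(\mathbf e\cdot\mathbf x)]^2\big\rangle\le C\theta^2 .$$

For $\theta=c\alpha^{-1/2}$ with $c$ small, the data therefore carry at most $N/40$ nats about $\mathbf n$. By Fano's inequality, every student has $\vartheta\ge\frac12\sin\theta$ with probability at least $1/2$. Hence

$$
\mathcal E_{\rm on}\ge\mathcal E_{\rm off}\ge c\,\theta^{3/2}\ge c\,\alpha^{-3/4}\qquad(m\ge0).\tag{7.3}
$$

This completes the proofs of (1.1) and (1.3).

## 8. Summary and discussion

We have determined the optimal worst-case learning laws of a simple perceptron taught by a non-monotonic teacher. The on-line exponent is $3/4$ up to two turning points, and then takes the values $7/12,\ 9/16,\ 11/20,\dots$. With no restriction on the transfer function, the exact asymptotic law is (1.2). The off-line exponent is always $3/4$. The lower bounds hold even when the student knows the transfer function, while the on-line rule that attains them knows nothing about it.

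For the reversed wedge with $a>a_{c2}$, this rule improves the $\alpha^{-1/2}$ law of [1] to $\alpha^{-1}$. For $0<a\le a_{c2}$ it reaches the theoretical lower bound at finite $\alpha$.

The gap between the two modes of learning has a simple origin. The on-line dynamics sees the teacher only after smoothing on the scale of the current angular error. The student's output is discontinuous, so its generalization error also responds to finer structure. Three turning points suffice to build a structure that affects the error while remaining hidden from the dynamics.

Our results assume a non-zero Hebbian signal, which excludes the single width $a=a_{c1}$. At that width the results of [8] indicate that efficient learning needs more than $O(N)$ random examples. The on-line lower bounds concern the rules defined in section 2.2, and we have not considered queries. The prefactors in (1.1) and (1.3) remain to be determined.
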